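\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\Sing}{\mathrm{Sing}}

\title{On singular Fano hypersurfaces of index one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a hypersurface in $\PP^{N}$ of degree $N\gg 0$ with
isolated singularities is birationally superrigid if the log
canonical threshold of the maximal ideal of each singular point is
at least $5$. The number $5$ can not be replaced by $2$. We also
give a criterion valid for all $N$ and for non-isolated
singularities, and prove the birational superrigidity of sextic
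fivefolds with isolated double points of rank at least $3$.
\end{abstract}

\maketitle

\section{Introduction.}

Birational superrigidity\footnote{We work over $\CC$. A Fano
variety is birationally superrigid if it has terminal
$\mathbb{Q}$-factorial singularities and Picard rank $1$, and every
birational map from it to the total space of a Mori fiber space is
an isomorphism.} is a strong form of nonrationality, and it is
easily destroyed by singularities. For a hypersurface
$X\subset\PP^{N}$ of degree $N$ it is known in the following cases:
\begin{itemize}
\item $X$ is smooth and $N\geqslant 4$ (see \cite{IM71}, \cite{dF16}, \cite{Zh20});
\item $X$ has ordinary\footnote{A singular point is ordinary if its
projectivized tangent cone is smooth. The rank of a double point is
the rank of the quadratic part of a local equation.} or quadratic
singularities and satisfies certain conditions of general position
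(see \cite{Pu02b}, \cite{EP14}, \cite{Pu24});
\item $X$ has only ordinary double points and $N=6$ (see
\cite{Ch04}) or, more generally, $N\geqslant 6$ (see \cite{dF21});
\item $X$ has only ordinary points of multiplicity at most $N-3$,
and $N\geqslant 251$ (see \cite{LZ18}, \cite{Zh19});
\item $N$ is large compared with certain invariants of the Jacobian
ideals, or compared with the multiplicities when the tangent cones
are smooth in high codimension (see \cite{dF17}, \cite{LZ18}).
\end{itemize}

Let $X$ be a normal hypersurface in $\PP^{N}$ of degree $N$. For a
point $O\in X$ put
$$
c_{O}(X)=\inf_{E}\frac{A_{X}(E)}{\ord_{E}(\mathfrak{m}_{O})},
$$
where $E$ runs through the divisors over $X$ with center $O$, and
$A_{X}(E)$ is the log discrepancy. For a positive integer $\ell$,
the inequality $c_{O}(X)\geqslant\ell$ means that
$(X,H_{1}+\cdots+H_{\ell})$ is log canonical at $O$ for general
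hyperplane sections $H_{i}$ through $O$. An ordinary point of
multiplicity $m\leqslant N$ has $c_{O}(X)=N-m$. Our main result
says that a bound on this one number, independent of $N$, is enough.

\begin{theorem}
\label{theorem:main} There is a number $N_{0}$ with the following
property. If $N\geqslant N_{0}$, the singularities of $X$ are
isolated, and $c_{O}(X)\geqslant 5$ for every $O\in\Sing(X)$, then
$X$ is birationally superrigid.
\end{theorem}

With a larger constant, neither the dimension of $X$ nor that of
its singular locus has to be restricted.

\begin{theorem}
\label{theorem:general} Put $s=\dim\Sing(X)\geqslant 0$. If
$c_{O}(X)\geqslant 5s+17$ for every $O\in\Sing(X)$, then $X$ is
birationally superrigid.
\end{theorem}

For small $N$ we strengthen the main theorem of \cite{Ch04}
directly.

\begin{theorem}
\label{theorem:sextic} Suppose that $6\leqslant N\leqslant 8$ and
the singularities of $X$ are isolated double points of rank at
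least $3$. Then $X$ is birationally superrigid.
\end{theorem}

We omit $N\geqslant 9$ here, because in that range the proof in
\cite{dF21} uses only that the rank is at least $2$, and an
extension to such points is noted there. In all three theorems,
terminality and factoriality are part of the conclusion.

\begin{example}
Let $O$ be a point of multiplicity at most $N-5$ with
projectivized tangent cone $T\subset\PP^{N-1}$, and suppose that
$(\PP^{N-1},T)$ is log canonical outside a set of dimension at most
$4$. Let $\Lambda\cong\AF^{N-5}$ be a general affine subspace through
$O$. The cone over $T$ cuts a log canonical divisor on $\Lambda$.
Hence so does $X$ near $O$ by semicontinuity, and
$c_{O}(X)\geqslant 5$ by inversion of adjunction. For instance, if
$\Phi$ is a general form of degree $N\geqslant N_{0}$, then
$$
x_{0}^{5}x_{1}x_{2}\cdots x_{N-5}=\Phi(x_{1},\ldots,x_{N})
$$
is birationally superrigid. Its only singular point has
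multiplicity $N-5$, and the tangent cone is a union of hyperplanes.
\end{example}

\begin{example}
\label{example:two} Let $N=3m\geqslant 6$, and let $X$ be given by
$$
x_{0}^{m}\big(x_{0}y+Q(x_{1},\ldots,x_{N-1})\big)^{m}=\Phi(y,x_{1},\ldots,x_{N-1}),
$$
where $Q$ and $\Phi$ are general forms of degrees $2$ and $N$. By
Bertini's theorem, $X$ is singular only at the origin $O$ of the
chart $x_{0}=1$. Blow up $O$ with weight $3$ for $u=y+Q$ and weight
$1$ for the $x_{i}$. The exceptional divisor
$E=\{u^{m}=\Phi(0,x)\}\subset\PP(3,1,\ldots,1)$ is smooth and misses
the vertex, so we get a log resolution of $\mathfrak{m}_{O}$. We
have $A_{X}(E)=2$ and $\ord_{E}(\mathfrak{m}_{O})=1$. Thus $X$ is
terminal and $c_{O}(X)=2$. The pencil spanned by $x_{0}y+Q$ and
$y^{2}$ has no fixed components, has degree $2$, and has order $3$
along $E$. By Theorem~\ref{theorem:NF} below, $X$ is not birationally
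superrigid. For $m=2$ it is a sextic fivefold with one double point
of rank $1$.
\end{example}

Example~\ref{example:two} shows that $5$ can not be replaced by $2$
in Theorem~\ref{theorem:main}, and that the assumption on the rank
can not be dropped from Theorem~\ref{theorem:sextic}. The best
statement one can hope for is that $c_{O}(X)>2$ suffices for
isolated singularities and all $N\geqslant 5$. We can neither prove
nor disprove it, and we do not compute $N_{0}$.

The proofs of Theorems~\ref{theorem:main} and~\ref{theorem:general}
build on Zhuang's method of applying Nadel vanishing to twice a
mobile boundary (see \cite{Zh20}, \cite{Ko19}, \cite{LZ18}). Jacobian
ideals and general projections were used in this problem by
de~Fernex \cite{dF17}. The additional ingredient here is that the
partial derivatives of the equation of $X$ have degree only $N-1$,
which restricts the valuations centered at a singular point. The
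proof of Theorem~\ref{theorem:sextic} follows the projection method
of \cite{Pu02a} and \cite{dFEM03}.

\section{The Noether--Fano inequality and linear sections.}
\label{section:NF}

Let $X\subset\PP^{N}$ be a hypersurface of degree $N$ such that
$\dim\Sing(X)\leqslant s$, where $0\leqslant s\leqslant N-5$. Then
$X$ is factorial and $\mathrm{Pic}(X)$ is generated by the hyperplane
class $H\sim -K_{X}$ (see \cite{SGA2}). A \emph{mobile boundary} is
an expression $M=\frac{1}{\mu}\mathcal{M}$, where
$\mathcal{M}\subset|\mu H|$ is a linear system without fixed
components. The following is Theorem~1.26 in \cite{CS08}.

\begin{theorem}
\label{theorem:NF} Suppose that $X$ is terminal. Then $X$ is
birationally superrigid if and only if $(X,M)$ is canonical for
every mobile boundary $M$.
\end{theorem}

If $X$ is not terminal, then the forms of large degree vanishing on
$\Sing(X)$ give a non-canonical pair $(X,M)$. So it is always enough
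to show that every pair $(X,M)$ is canonical. We freely use
inversion of adjunction \cite{Ka07}: for a normal Cartier divisor
$S$ on a variety $V$ and an effective boundary $B$, the pair
$(V,S+B)$ is log canonical near $S$ if and only if $(S,B|_{S})$ is
log canonical.

Fix $M$, take general $D_{1},D_{2}\in\mathcal{M}$, and put
$Z=\mu^{-2}D_{1}\cdot D_{2}$. On a smooth hypersurface of dimension
at least $2k$, an effective cycle of class $aH^{k}$ has multiplicity
at most $a$ outside a set of dimension less than $k$ (Proposition~5
in \cite{Pu02a} and Remark~4.4 in \cite{dFEM03}). Moreover, a general
hyperplane section of a cycle has the same multiplicity as the cycle
at each of its points (Proposition~4.5 in \cite{dFEM03}). Cutting $X$
by $s+1$ general hyperplanes, we see that the sets
\begin{align*}
\Sigma_{1}&=\Sing(X)\cup\{P\mid\mult_{P}(D_{1})>\mu\},\\
\Sigma_{2}&=\Sing(X)\cup\{P\mid\mult_{P}(Z)>1\}
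\end{align*}
satisfy $\dim\Sigma_{i}\leqslant s+i$.

\begin{lemma}
\label{lemma:sections} Let $O\in X$ be a point, and let $Y$ be a
general linear section of $X$ through $O$ of codimension at least
$s+2$ and dimension at least $3$.
\begin{enumerate}
\item The singularities of $Y$ are isolated, and $(Y,2M|_{Y})$ is
log canonical outside a finite set.
\item If $O$ is a general point of a non-canonical center of
$(X,M)$, then there is a divisor $E$ over $Y$ with center $O$ such
that $\ord_{E}(M|_{Y})>A_{Y}(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~3.1 of \cite{Co00} to a general surface section through
a point outside $\Sigma_{2}$. Together with inversion of adjunction,
it shows that $(X,2M)$ is log canonical outside $\Sigma_{2}$. The set
$Y\cap\Sigma_{2}$ is finite, so (1) follows from Bertini's theorem.

A non-canonical center $C$ lies in $\Sigma_{1}$, so
$\dim C\leqslant s+1$. On a log resolution, take a divisor with
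center $C$ whose log discrepancy for $(X,M)$ is less than $1$. If
$\dim C>0$, blow up a component of its fiber over $O$. We get a
divisor with center $O$ and log discrepancy less than
$1+\dim C\leqslant s+2$. Hence the pair obtained by adding to $M$ the
hyperplanes that cut out $Y$ is not log canonical at $O$, and neither
is $(Y,M|_{Y})$. Its minimal log discrepancy at $O$ is then
$-\infty$, which gives (2).
\end{proof}

\section{The weights of a divisor.}
\label{section:weights}

Let $Y\subset\PP^{n+1}$ be a hypersurface of degree $N$ with isolated
singularities, where $n\geqslant 3$. Let $E$ be a divisor over $Y$
whose center is a point $O$. Put $v=\ord_{E}$ and $A=A_{Y}(E)$. Choose
a general hyperplane at infinity and general affine coordinates
$y,x_{1},\ldots,x_{n}$ centered at $O$, and let $f(y,x)=0$ be the
equation of $Y$. Put $J=v(f_{y})$. By generality, $J$ is the least
value of $v$ on the first partial derivatives of $f$.

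Choose a uniformizer $t$ in the local ring of $E$, and elements
$u_{1},\ldots,u_{n-1}$ of this ring that give a transcendence basis
of $\CC(E)$. The completed local ring is $\CC(E)[[t]]$, with a
coefficient field containing the $u_{i}$. So $\CC(Y)$ embeds into the
algebraically closed field $\KK$ of Puiseux series in $t$ over
$\overline{\CC(E)}$, and $v$ extends to $\KK$ as the order in $t$. For
$h\in\KK$ put
$$
\nabla h=\Big(t\frac{\partial h}{\partial t},
\frac{\partial h}{\partial u_{1}},\ldots,
\frac{\partial h}{\partial u_{n-1}}\Big)\in\KK^{n}.
$$
The value of $v$ on a vector or a polyvector is its least value on
the entries. Then $v(\nabla h)\geqslant v(h)$, with equality if
$v(h)\ne 0$.

Let $t^{\rho_{1}},\ldots,t^{\rho_{n}}$ be the elementary divisors of
the matrix $(\nabla y,\nabla x_{1},\ldots,\nabla x_{n})$ over
$\CC(E)[[t]]$, where $\rho_{1}\geqslant\cdots\geqslant\rho_{n}$. We
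call the integers $\rho_{i}$ the \emph{weights} of $E$, and we call
$\sum\rho_{i}\alpha_{i}$ the weight of a monomial
$x_{1}^{\alpha_{1}}\cdots x_{n}^{\alpha_{n}}$. Put
$$
e=\rho_{n}=v(x_{n})\geqslant 1,\qquad
\sigma_{j}=\rho_{n-j+1}+\cdots+\rho_{n}.
$$
The least value of $v$ on the $j\times j$ minors of the matrix is
$\sigma_{j}$. As the coordinates are general, we get
$v(\nabla x_{i_{1}}\wedge\cdots\wedge\nabla x_{i_{j}})=\sigma_{j}$ for
any $j$ distinct indices. The form
$dx_{1}\wedge\cdots\wedge dx_{n}/f_{y}$ generates the canonical sheaf
of $Y$ at $O$, so
\begin{equation}
\label{equation:A} A=\rho_{1}+\cdots+\rho_{n}-J.
\end{equation}

\begin{lemma}
\label{lemma:weights} The following assertions hold.
\begin{enumerate}
\item If $h\in\KK$ is algebraic over $\CC(x_{i},\ldots,x_{n})$, or is a
power series in $x_{i},\ldots,x_{n}$, then
$v(\partial h/\partial x_{j})\geqslant v(h)-\rho_{i}$ for all $j\geqslant i$.
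\item If $0\ne h\in\CC[x_{1},\ldots,x_{n}]$, then $v(h)$ is at most the
weight of the lexicographically highest monomial of $h$.
\item The restriction of $v$ to $\CC(x_{n-j+1},\ldots,x_{n})$ is
$d\cdot\ord_{\Theta}$ for a divisor $\Theta$ over $\AF^{j}$ and a
positive integer $d$, and $\sigma_{j}=d\cdot A_{\AF^{j}}(\Theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\nabla h=\sum_{k\geqslant i}(\partial h/\partial x_{k})\nabla x_{k}$.
Taking the exterior product with all $\nabla x_{k}$ such that
$k\geqslant i$ and $k\ne j$, we get
$v(\partial h/\partial x_{j})+\sigma_{n-i+1}\geqslant v(h)+\sigma_{n-i}$.
This is (1).

Let $x^{\alpha}$ be the highest monomial of $h$. Differentiating
$\alpha_{1}$ times in $x_{1}$ gives a polynomial in
$x_{2},\ldots,x_{n}$ and lowers $v$ by at most $\rho_{1}\alpha_{1}$.
Continuing with $x_{2},\ldots,x_{n}$, we reach a nonzero constant.
This proves (2).

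A nontrivial restriction of a divisorial valuation is divisorial. Let
$\beta_{1},\ldots,\beta_{j}$ be local coordinates at a general point of
$\Theta=\{\beta_{1}=0\}$. The residues of $\beta_{2},\ldots,\beta_{j}$ in
$\CC(E)$ are algebraically independent. Hence
$\nabla\beta_{2},\ldots,\nabla\beta_{j}$ are linearly independent modulo
$t$. Their first entries vanish modulo $t$, while that of
$\nabla\beta_{1}/\beta_{1}$ is $d$. So $v$ is zero on the exterior
product of these $j$ vectors, and (3) follows from the chain rule.
\end{proof}

\section{Main inequalities.}
\label{section:inequalities}

We keep the notation of Section~\ref{section:weights}. The first
inequality shows how $c_{O}(Y)$ controls the smallest weights.

\begin{lemma}
\label{lemma:flag} If $c_{O}(Y)\geqslant\ell$ for an integer
$1\leqslant\ell\leqslant n$, then $A\geqslant\sigma_{\ell}$.
\end{lemma}

\begin{proof}
Write $\AF^{n+1}=\Lambda\times\AF^{\ell}$, where the coordinates on
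$\AF^{\ell}$ are $x_{n-\ell+1},\ldots,x_{n}$. These coordinates define
general hyperplanes through $O$. By inversion of adjunction, their
sum with $Y$ is a log canonical divisor on $\AF^{n+1}$ near $O$. By
adjunction, $(\Lambda,Y|_{\Lambda\times 0})$ is log canonical at $O$.

Take $\Theta$ and $d$ as in Lemma~\ref{lemma:weights}(3) for $j=\ell$,
and let $B\to\AF^{\ell}$ be a smooth birational model containing
$\Theta$. Let $Y'$ be the pullback of the divisor $Y$ to
$\Lambda\times B$. For $P\in\Theta$, the restriction of $Y'$ to
$\Lambda\times P$ is $Y|_{\Lambda\times 0}$. Applying inversion of
adjunction $\ell$ times, we see that
$(\Lambda\times B,Y'+\Lambda\times\Theta)$ is log canonical at a general
point of $0\times\Theta$, which is the center of $v$ on $Y'$.

Let $\omega'$ be the Poincar\'e residue on $Y'$ of a local volume form
divided by $f$. By adjunction, $\omega'/\beta_{1}$ has at most a simple
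pole along $E$, where $\beta_{1}$ is a local equation of $\Theta$. So
$\ord_{E}(\omega')+1\geqslant d$. Up to a unit, a generator of the
canonical sheaf of $Y$ is $\omega'$ times the Jacobian of
$B\to\AF^{\ell}$. Therefore
$A\geqslant d+d(A_{\AF^{\ell}}(\Theta)-1)=\sigma_{\ell}$.
\end{proof}

Let $\mathcal{M}\subset|\mathcal{O}_{Y}(\mu)|$ be a linear system without
fixed components. Put $M=\frac{1}{\mu}\mathcal{M}$ and $\tau=v(M)$.

\begin{lemma}
\label{lemma:Nadel} Suppose that $(Y,\gamma M)$ is log canonical outside a
finite set for a rational number $\gamma>0$. Let $k\geqslant 0$ be an
integer such that $p=k-(N-n-2)-\gamma\geqslant 0$. Then there are at most
$\binom{n+1+k}{k}$ monomials in $x_{1},\ldots,x_{n}$ of weight less than
$$
\gamma\tau-A+\frac{pJ}{N-1}.
$$
\end{lemma}

\begin{proof}
Let $\mathcal{P}\subset|\mathcal{O}_{Y}(N-1)|$ be spanned by the partial
derivatives of the homogeneous equation of $Y$. Its base locus is
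$\Sing(Y)$, and $v(\mathcal{P})=J$. For a small rational $\delta>0$, let
$\mathcal{J}$ be the multiplier ideal of
$(Y,(\gamma-\delta)M+\frac{p}{N-1}\mathcal{P})$. It defines a finite
subscheme. Since $K_{Y}\sim\mathcal{O}_{Y}(N-n-2)$, Nadel vanishing (see
Section~9.4 of \cite{La04}) gives $H^{1}(Y,\mathcal{J}(k))=0$. Thus the
colength of $\mathcal{J}$ is at most
$h^{0}(\mathcal{O}_{Y}(k))\leqslant\binom{n+1+k}{k}$.

Every $h\in\mathcal{J}_{O}$ satisfies
$v(h)>(\gamma-\delta)\tau+pJ/(N-1)-A$. If $\delta$ is small enough, then
the monomials in question are linearly independent modulo
$\mathcal{J}_{O}$ by Lemma~\ref{lemma:weights}(2).
\end{proof}

Put $\varphi(w)=w-1-\log w$ for $w>0$. This function is convex and
nonnegative, and vanishes only at $w=1$. The next inequality says that
if $A$ is small, then most of the weights are nearly equal.

\begin{lemma}
\label{lemma:Milnor} Suppose that $n=N-1$ and $Y$ is singular at $O$. Then
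there is a number $\epsilon>0$ such that
$$
\sum_{i=2}^{n}\varphi\Big(\frac{\rho_{i}}{\epsilon}\Big)\leqslant
\frac{A}{\epsilon}+2\log 2-1<\frac{A}{\epsilon}+0.39.
$$
\end{lemma}

\begin{proof}
We construct a valuation of the ambient space that is large on the
Jacobian ideal. Regard $y,x_{i}$ as elements of $\KK$, and write
$f(y+T,x)=\sum_{k\geqslant 1}c_{k}T^{k}$. The direction of the $y$-axis is
general, so $v(c_{k})$ is the least value of $v$ on the partial
derivatives of $f$ of order $k$. In particular, $v(c_{1})=J>0$, and
$v(c_{k})=0$ for $k=\mult_{O}(Y)$. Put
$$
r=\max_{k\geqslant 2}\frac{J-v(c_{k})}{k-1}>0,\qquad
\kappa=\max(0,r-\rho_{1}).
$$
Then $v(c_{k})\geqslant J-(k-1)r$ for all $k$. The Newton polygon of
$f_{y}(y+T,x)$ shows that this polynomial has a root $\theta\in\KK$ with
$v(\theta)=r$. The element $\eta=y+\theta$ is algebraic over $\CC(x)$, and
$$
f_{y}(\eta,x)=0,\qquad v\big(f(\eta,x)\big)\geqslant J+r.
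$$
By the first equality, $f_{x_{i}}(\eta,x)$ is the derivative in $x_{i}$ of
the algebraic function $f(\eta,x)$. So
$v(f_{x_{i}}(\eta,x))\geqslant J+r-\rho_{1}$ by
Lemma~\ref{lemma:weights}(1).

For a polynomial $h$ on $\AF^{n+1}$ write $h(\eta+T,x)=\sum h_{k}T^{k}$, and put
$$
\tilde{v}(h)=\min_{k}\big(v(h_{k})+k(r+\kappa)\big).
$$
This is a valuation centered at $O\in\AF^{n+1}$. Let $h$ be a first
partial derivative of $f$. The coefficient of $T^{k}$ in $h(y+T,x)$ has
value at least $v(c_{k+1})\geqslant J-kr$. Since $v(\theta)=r$, we also have
$v(h_{k})\geqslant J-kr$. Together with the previous paragraph, this gives
$v(h_{0})\geqslant J+\kappa$, and hence $\tilde{v}(h)\geqslant J+\kappa$.
Thus $\tilde{v}(\mathfrak{j})\geqslant J+\kappa$, where
$\mathfrak{j}\subset\mathcal{O}_{\AF^{n+1},O}$ is the Jacobian ideal.

If $y^{k}x^{\alpha}$ is the lexicographically highest monomial of a
polynomial $h$, then $h_{k}$ is the leading coefficient of $h$ in $y$. So
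$\tilde{v}(h)\leqslant k(r+\kappa)+\sum\rho_{i}\alpha_{i}$ by
Lemma~\ref{lemma:weights}(2). Therefore the monomials for which the right
hand side is less than $j(J+\kappa)$ are linearly independent modulo
$\mathfrak{j}^{j}$. Letting $j\to\infty$, we obtain a lower bound for the
Samuel multiplicity of $\mathfrak{j}$. On the other hand, $\mathfrak{j}$ has
an isolated zero at $O$ and is generated by $n+1$ polynomials of degree at
most $n$. By B\'ezout's theorem,
$$
\frac{(J+\kappa)^{n+1}}{(r+\kappa)\rho_{1}\cdots\rho_{n}}\leqslant n^{n+1}.
$$

Put $\epsilon=(J+\kappa)/n$, $w_{i}=\rho_{i}/\epsilon$ and
$R=(\rho_{1}+\kappa)/\epsilon$. Both for $r\leqslant\rho_{1}$ and for
$r>\rho_{1}$ we have $(r+\kappa)\rho_{1}\leqslant(\rho_{1}+\kappa)^{2}$. So
$R^{2}w_{2}\cdots w_{n}\geqslant 1$. Now (\ref{equation:A}) gives
$$
\frac{A}{\epsilon}=R-1+\sum_{i=2}^{n}(w_{i}-1)\geqslant
R-1-2\log R+\sum_{i=2}^{n}\varphi(w_{i}),
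$$
and $R-1-2\log R$ takes its least value at $R=2$.
\end{proof}

The last inequality is needed only for Theorem~\ref{theorem:sextic}. For a
smooth point it is a form of Theorem~1.1 in \cite{dFEM03}; see \cite{KOPP}
for a related inequality at threefold double points. Let
$\pi:Y\dashrightarrow\PP^{n-1}$ be the projection given by
$z=(x_{2},\ldots,x_{n})$. Its center is a general line. For general
$D_{1},D_{2}\in\mathcal{M}$, consider the $\mathbb{Q}$-divisor
$\Delta=\mu^{-2}\pi_{*}(D_{1}\cdot D_{2})$ of degree $N$.

\begin{lemma}
\label{lemma:projection} Suppose that $O$ is a smooth point or a double
point of rank at least $3$, and $\tau>A$. Then $v(\Delta)>2\sigma_{n-1}+2e$.
\end{lemma}

\begin{proof}
Put $\sigma=\sigma_{n-1}$, and suppose first that $O$ is singular. By the
splitting lemma, there are formal coordinates $\xi,\zeta,z$ in which
$f=\xi\zeta-g(z)$, where $g$ has multiplicity $2$.
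Lemma~\ref{lemma:weights}(1) shows that $\CC[[z]]$ embeds into $\KK$ and that
$G=v(g)\leqslant 2\rho_{2}$. Put $\nu=v(\xi)$ and
$$
\rho=v(\nabla\xi\wedge\nabla x_{2}\wedge\cdots\wedge\nabla x_{n})-\sigma.
$$
Then $0<\nu<G$. The canonical sheaf is generated by $d\xi\wedge dz/\xi$, so
$A=\sigma+\rho-\nu$. If $p\in\KK$ is algebraic over $\CC[[z]]$, then replacing
$\xi$ by $\xi-p$ does not change the exterior product above. Hence
$v(\xi-p)\leqslant\rho$. In particular, $\nu\leqslant\rho$ and $A>0$.

Let $S$ be the completed local ring of $Y$ at $O$, and let $h_{i}\in S$ be an
equation of $D_{i}$. The plane $z=0$ is general, so $h_{i}$ has finite orders
$b_{i}$ and $a_{i}$ on the two branches $z=\zeta=0$ and $z=\xi=0$. Then
$S/(h_{i})$ is a free $\CC[[z]]$-module with basis
$1,\xi,\ldots,\xi^{b_{i}-1},\zeta,\ldots,\zeta^{a_{i}}$. Express $\xi^{b_{i}}$ in
this basis. The resulting relation is $h_{i}$ times a unit, as one sees by
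putting $z=0$. So we may assume that
$$
h_{i}=\xi^{b_{i}}+\sum_{j=0}^{b_{i}-1}c_{ij}\xi^{j}+\sum_{j=1}^{a_{i}}c'_{ij}\zeta^{j},
$$
where $c'_{ia_{i}}\in\CC[[z]]$ is a unit and the other coefficients vanish at
$z=0$. Substituting $\zeta=g/\xi$ gives $h_{i}=\xi^{-a_{i}}P_{i}(\xi)$ for a monic
polynomial $P_{i}$ of degree $a_{i}+b_{i}$. If $p$ is a root of $P_{i}$, then
both $p$ and $g/p$ are roots of Weierstrass polynomials, so $0<v(p)<G$. The
values of the roots of $P_{i}$ add up to $a_{i}G$.

Consider the Green function of the annulus $0<v(p)<G$, namely
$$
\Gamma(p,q)=v(p-q)-\frac{v(p)v(q)}{G}\geqslant 0.
$$
Let $p$ and $q$ run through the roots of $P_{1}$ and $P_{2}$ respectively. The
contribution of the point $O$ to the equation of $\mu^{2}\Delta$ is the
determinant of multiplication by $h_{2}$ on $S/(h_{1})$, which equals
$\prod_{p}p^{-a_{2}}P_{2}(p)$. Therefore
$$
v(h_{1})=\sum_{p}\Gamma(p,\xi),\quad v(h_{2})=\sum_{q}\Gamma(q,\xi),\quad
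\mu^{2}v(\Delta)\geqslant\sum_{p,q}\Gamma(p,q).
$$

Put $R=\rho-\nu^{2}/G\geqslant\nu(G-\nu)/G$. We claim that
\begin{equation}
\label{equation:Green} R\,\Gamma(p,q)\geqslant\Gamma(p,\xi)\Gamma(q,\xi).
\end{equation}
If $v(p)\ne\nu$, then $G\,\Gamma(p,\xi)$ is the smaller of $v(p)(G-\nu)$ and
$\nu(G-v(p))$. If $v(p)=\nu$, we use $v(\xi-p)\leqslant\rho$. In both cases
$\Gamma(p,\xi)\leqslant R$, and similarly $\Gamma(q,\xi)\leqslant R$. If one of
$v(p)$, $v(q)$ equals $\nu$, then the ultrametric inequality gives
$\Gamma(p,q)\geqslant\min(\Gamma(p,\xi),\Gamma(q,\xi))$, and
(\ref{equation:Green}) follows. Otherwise we may assume that
$v(p)\leqslant v(q)$, and (\ref{equation:Green}) follows from
$$
\Gamma(p,q)\geqslant\frac{v(p)(G-v(q))}{G},\quad
\Gamma(p,\xi)\leqslant\frac{v(p)(G-\nu)}{G},\quad
\Gamma(q,\xi)\leqslant\frac{\nu(G-v(q))}{G}.
$$

Summing (\ref{equation:Green}) and using $R\leqslant\rho-\nu+G/4$, we get
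$$
v(\Delta)\geqslant\frac{\tau^{2}}{R}>
\frac{\big((\sigma-G/4)+(\rho-\nu+G/4)\big)^{2}}{\rho-\nu+G/4}
\geqslant 4\sigma-G\geqslant 4\sigma-2\rho_{2}\geqslant 2\sigma+2e.
$$

If $O$ is smooth, take $\xi=x_{1}$ and let $h_{i}$ be Weierstrass polynomials in
$\xi$. The same formulas for $v(h_{i})$ and $v(\Delta)$ hold with
$\Gamma(p,q)=v(p-q)$, and the ultrametric inequality gives
(\ref{equation:Green}) with $R=\rho_{1}$. So
$v(\Delta)>(\sigma+\rho_{1})^{2}/\rho_{1}\geqslant 4\sigma\geqslant 2\sigma+2e$.
\end{proof}

\section{The proof of Theorem~\ref{theorem:main}.}

Suppose that the theorem is false. Then there is a sequence of non-canonical
pairs $(X,M)$ with $N\to\infty$, where $X$ has isolated singularities with
$c_{O}(X)\geqslant 5$ and $M$ is a mobile boundary. All limits are taken along
this sequence, and we freely pass to subsequences. Put
$$
\gamma=\frac{2(N-3)}{N+5}=2-\frac{16}{N+5}.
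$$

\begin{lemma}
\label{lemma:smooth} For $N\gg 0$, the pair $(X,\gamma M)$ is log canonical and
the pair $(X,M)$ is canonical outside $\Sing(X)$.
\end{lemma}

\begin{proof}
Let $O$ be a smooth point, and let $Y$ be a general linear section through $O$
of dimension $n=N-3$. By inversion of adjunction and
Lemma~\ref{lemma:sections}(2), it is enough to show that $(Y,\gamma M|_{Y})$ is
log canonical at $O$. If it is not, then some divisor over $Y$ with center $O$
has $\gamma\tau>A$, so $2\tau-A>8A/n$. By Lemma~\ref{lemma:sections}(1), we can
apply Lemma~\ref{lemma:Nadel} with coefficient $2$ and $k=3$. So at most
$\binom{n+4}{3}$ monomials have weight at most $8A/n$.

But $A=\sum\rho_{i}$, so at least $n/2$ variables have weight at most $2A/n$.
There are at least $n^{4}/384$ monomials of degree $4$ in these variables, which
is a contradiction for large $n$.
\end{proof}

Hence there is a divisor $E$ over $X$, centered at a singular point $O$, such
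that $\tau>A-1$. We apply Sections~\ref{section:weights}
and~\ref{section:inequalities} to $Y=X$ and $n=N-1$. Lemma~\ref{lemma:flag} gives
\begin{equation}
\label{equation:five} A\geqslant\sigma_{5}\geqslant 5e.
\end{equation}
By Lemmas~\ref{lemma:Nadel} and~\ref{lemma:smooth}, for every $k\geqslant 1$ there
are at most $\binom{N+k}{k}$ monomials of weight at most
$$
\lambda_{k}=\gamma(A-1)-A+(k+1-\gamma)\frac{J}{n}.
$$
In particular, at most $n+2$ monomials have weight at most $\lambda_{1}$, and
$\lambda_{1}\geqslant(\gamma-1)A-2$. Let $\epsilon$ be the number from
Lemma~\ref{lemma:Milnor}. Put $h=\lfloor n/3\rfloor$ and $b=\rho_{h}$.

\begin{lemma}
\label{lemma:three-cases} We have $b/\epsilon\to 1$. For $N\gg 0$ we have
$\lambda_{1}>A-3$, and $(A,b)$ is one of $(7,4)$, $(6,3)$, $(5,2)$.
\end{lemma}

\begin{proof}
The monomials $x_{i}$ and $x_{i}x_{n}$ with $i\geqslant h$ have weight at most
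$b+e$, and there are more than $n+2$ of them. So
\begin{equation}
\label{equation:bulk} (\gamma-1)A-2\leqslant\lambda_{1}<b+e.
\end{equation}
Since $1\leqslant e\leqslant b$, we get $A\leqslant 5b$ for $N\gg 0$. The function
$\varphi$ is monotone on each side of $1$, so at least $h-1$ terms of the sum in
Lemma~\ref{lemma:Milnor} are not less than $\varphi(b/\epsilon)$. Hence
$(h-1)\varphi(b/\epsilon)\leqslant 5b/\epsilon+1$, which forces $b/\epsilon\to 1$.

Suppose that $A\leqslant 5b/3$ for infinitely many $N$. By
(\ref{equation:five}), the mean of the five smallest weights is at most $b/3$.
Then Lemma~\ref{lemma:Milnor} and the convexity of $\varphi$ give in the limit
$$
2.15<5\varphi(1/3)\leqslant 5/3+0.39<2.06,
$$
which is absurd. So $b<3A/5$, and therefore $b+e<4A/5$, for $N\gg 0$.

As $\gamma\to 2$, it now follows from (\ref{equation:bulk}) that $A$ is bounded.
Hence $\lambda_{1}>A-3$ for $N\gg 0$. The numbers $A$, $b$, $e$ are integers, so
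(\ref{equation:bulk}) gives $A-2\leqslant b+e<4A/5$. Thus $A\leqslant 9$, and $e=1$
by (\ref{equation:five}). The inequalities $A\geqslant 5$ and
$A-3\leqslant b<3A/5$ leave only the three listed pairs.
\end{proof}

We may assume that $(A,b)$ does not depend on $N$. Then $\epsilon\to b$.

Suppose that $(A,b)=(7,4)$. Since $\sigma_{5}\leqslant 7$, either at least four
weights are equal to $1$, or the five smallest weights are $2,2,1,1,1$. In both
cases Lemma~\ref{lemma:Milnor} gives in the limit the contradiction
$$
2.29<3\varphi(1/4)+2\varphi(1/2)\leqslant 7/4+0.39=2.14.
$$

Suppose that $(A,b)=(6,3)$. Since $\sigma_{5}\leqslant 6$, the last four variables
have weight $1$. There are $30$ monomials of degree $2$ or $3$ in them. These
monomials, the monomial $1$, and the variables of weight at most $3$ all have
weight less than $\lambda_{1}$. Their total number is at most $n+2$, so at least
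$29$ weights are not less than $4$. Omitting $\rho_{1}$, we get from
Lemma~\ref{lemma:Milnor} the contradiction
$$
3<4\varphi(1/3)+28\varphi(4/3)\leqslant 2.39.
$$

Finally, suppose that $(A,b)=(5,2)$. Let $j$ be the number of weights equal to
$1$, and let $j'$ be the number of weights greater than $2$. Then $j\geqslant 5$ by
(\ref{equation:five}), and $j'$ is bounded by Lemma~\ref{lemma:Milnor}. Counting
the monomials of weight at most $2$, we get
$1+(n-j')+\binom{j+1}{2}\leqslant n+2$. Hence
$j'-j\geqslant\binom{j}{2}-1\geqslant 9$, and (\ref{equation:A}) gives
$$
J=\sum_{i=1}^{n}\rho_{i}-5\geqslant 2n+j'-j-5\geqslant 2n+4.
$$
It follows that
$$
\lambda_{9}\geqslant 4\gamma-5+(10-\gamma)\Big(2+\frac{4}{n}\Big)\geqslant
19-\frac{32}{N+5}+\frac{32}{n}>19.
$$
The monomials of degree $9$ in the $n-j'$ variables of weight at most $2$, and
their products with $x_{n}$, have weight at most $19$. Therefore
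$$
2\binom{n-j'+8}{9}\leqslant\binom{N+9}{9}.
$$
But the ratio of the left hand side to the right hand side tends to $2$. This
contradiction completes the proof of Theorem~\ref{theorem:main}.

\section{The proof of Theorem~\ref{theorem:general}.}

We have $c_{O}(X)\leqslant\dim X$ by Theorem~18.22 in \cite{Ko92}. So
$N-1\geqslant 5s+17$, and Section~\ref{section:NF} applies. Suppose that $(X,M)$
is not canonical. Take $O$, $Y$ and $E$ as in Lemma~\ref{lemma:sections}(2), where
$Y$ has dimension $n=N-s-3\geqslant 4s+15$. Then $\tau>A$.

If $O$ is smooth, then $A=\sigma_{n}$. Otherwise $c_{O}(Y)\geqslant 4s+15$ by
adjunction, and $A\geqslant\sigma_{4s+15}$ by Lemma~\ref{lemma:flag}. In both cases,
the largest $\ell\leqslant n$ with $\sigma_{\ell}\leqslant A$ satisfies
$\ell\geqslant 4s+15$. Put $m=\max(0,n-\ell-1)$ and $\epsilon=J/(N-1)$. The
maximality of $\ell$ and (\ref{equation:A}) give
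\begin{equation}
\label{equation:large} \rho_{1}+\cdots+\rho_{m}\leqslant(N-1)\epsilon.
\end{equation}
In particular, $\epsilon>0$ if $m>0$.

For $\alpha\in\{0,1,2\}^{\ell}$, the monomials in the last $\ell$ variables with
exponents $\alpha$ and $(2,\ldots,2)-\alpha$ have total weight $2\sigma_{\ell}$. So
at least $3^{\ell}/2$ monomials in these variables have weight at most $A$ (this
count is taken from \cite{Ko19}). For an integer $p\geqslant 0$, let $\nu_{p}$ be
the number of monomials in $x_{1},\ldots,x_{m}$ of weight at most $p\epsilon$.
Lemma~\ref{lemma:Nadel} with $\gamma=2$ and $k=s+3+p$ gives
$$
\frac{3^{\ell}}{2}\nu_{p}\leqslant\binom{n+s+4+p}{n+1}.
$$
Multiply by $q^{p}$, where $0<q<1$, and sum over $p$. A monomial of weight $w>0$ is
counted by $\nu_{p}$ for all $p\geqslant\lceil w/\epsilon\rceil$, so
\begin{equation}
\label{equation:series}
\frac{3^{\ell}}{2}\cdot\frac{q}{1-q}\prod_{i=1}^{m}\frac{1}{1-q^{\rho_{i}/\epsilon}}
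\leqslant\frac{1}{q^{s+3}(1-q)^{n+2}}.
\end{equation}

Put $a=-\log(1-q)$ and $c=q\log(1/q)/(1-q)$. By convexity,
$-\log(1-q^{w})\geqslant a-c(w-1)$ for $w>0$. By (\ref{equation:large}), the
logarithm of the product over $i$ in (\ref{equation:series}) is at least
$$
ma-c(N-1-m)\geqslant(n-\ell-1)a-c(\ell+s+3).
$$
Hence
$$
\ell(\log 3-a-c)\leqslant\log 2+(s+4)\log(1/q)+(s+3)c+2a.
$$
For $q=1/20$ this implies $0.889\,\ell\leqslant 3.16\,s+13.26$, which contradicts
$\ell\geqslant 4s+15$. Theorem~\ref{theorem:general} is proved.

\section{The proof of Theorem~\ref{theorem:sextic}.}

We use Section~\ref{section:NF} with $s=0$. Suppose that $(X,M)$ is not canonical.
Put $n=3$ if $N=6$, and $n=4$ if $N=7$ or $N=8$. Then
$n+3\leqslant N\leqslant 2n$. Take $O$, $Y$ and $E$ as in
Lemma~\ref{lemma:sections}(2), where $\dim Y=n$. The point $O\in Y$ is smooth or a
double point of rank at least $3$. By Lemma~\ref{lemma:projection}, the divisor
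$\Delta=\pi_{*}(Z|_{Y})$ on $\PP^{n-1}$ satisfies
\begin{equation}
\label{equation:Delta} v(\Delta)>2\sigma_{n-1}+2e.
\end{equation}

Let $\Pi\subset\PP^{n-1}$ be a general hyperplane. Its preimage in the linear span
of $Y$ is a general $n$-dimensional linear subspace $L\subset\PP^{N}$, and the
center of $\pi$ is a general line in $L$. Since $N-n\geqslant 3$, the subspace $L$
misses $\Sigma_{2}$. So $Z|_{L}$ is a cycle of dimension $n-3\leqslant 1$ with
multiplicity at most $1$ at every point. A general projection of a finite set to a
line is injective. A general projection of a reduced curve to a plane preserves
the multiplicities of its points and creates only nodes in addition. Hence
$\Delta$ has multiplicity at most $2$ at every point of $\Pi$, and so at all but
finitely many points of $\PP^{n-1}$.

Thus, for a rational number $0<c<1/2$, the multiplier ideal $\mathcal{J}$ of
$(\PP^{n-1},c\Delta)$ defines a finite subscheme. Since $cN<n$, Nadel vanishing
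gives $H^{1}(\PP^{n-1},\mathcal{J})=0$, so this subscheme has length at most $1$.
Therefore $x_{n}$ lies in the stalk of $\mathcal{J}$ at $\pi(O)$. By
Lemma~\ref{lemma:weights}(3), this implies
$$
e+\sigma_{n-1}>c\,v(\Delta).
$$
For $c$ close to $1/2$ this contradicts (\ref{equation:Delta}), and
Theorem~\ref{theorem:sextic} is proved.

\end{document}
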